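\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{On finite simple groups whose power graph is a cograph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph with no induced path on four vertices is a cograph. Cameron, Manna and
Mehatari determined the finite simple groups whose power graph is a cograph by
working through the Classification of Finite Simple Groups. We give a short
proof which does not use the Classification.

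The main step is elementary: in a perfect group whose power graph is a cograph,
one element of order twice an odd prime forces all the involutions to be
conjugate. After this, the groups are identified by two classical theorems, due
to Brauer, Suzuki and Wall and to Suzuki, together with the odd order theorem.
No group has to be excluded by inspection.
\end{abstract}

\section{Introduction}

Among the graphs which record the structure of a group \cite{Cameron}, one of
the most studied is the \emph{power graph} $P(G)$. Its vertices are the elements
of $G$, and distinct elements $x$ and $y$ are joined when $x\in\langle y\rangle$
or $y\in\langle x\rangle$. The directed version is due to Kelarev and Quinn
\cite{KQ}, and the undirected one to Chakrabarty \emph{et~al.} \cite{CGS}.

A \emph{cograph} is a graph having no induced path on four vertices. Following
\cite{CMM}, we call $G$ a \emph{power-cograph group} if $P(G)$ is a cograph. All
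groups considered here are finite. The earlier work closest to this paper is the
following.
\begin{itemize}
\item Manna, Cameron and Mehatari \cite{MCM} found the nilpotent power-cograph
groups, and Cameron \cite{Cameron} dealt with the groups $\PSL(2,q)$.
\item Cameron, Manna and Mehatari \cite{CMM} found the simple power-cograph
groups. Their proof invokes the Classification of Finite Simple Groups (CFSG),
and treats in turn the alternating groups, the families of Lie type and the
sporadic groups. It uses explicit matrices, known subgroup structure, the
$\mathbb{ATLAS}$ and the solution of Catalan's equation.
\item Brachter and Kaja \cite{BK} described the centralisers in power-cograph
groups, pointed out the connection with Suzuki's work on centralisers of
involutions, and classified the non-solvable examples. They take the list of
simple groups from \cite{CMM}.
\item Bubboloni, Fumagalli and Praeger \cite{BFP} solved the corresponding
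problem on simple groups for the enhanced power graph, and Manna \cite{Manna}
solved it for the difference graph. The list in \cite{CMM} can be recovered from
their results, but both proofs again rest on CFSG.
\end{itemize}

Our purpose is to give a simpler proof of the main theorem of \cite{CMM}. Call a
positive integer \emph{admissible} if it is a prime power (including $1$) or a
product of two distinct primes.

\begin{theorem}[\cite{CMM}, Theorem 1.3]\label{t:main}
The non-abelian finite simple groups whose power graphs are cographs are, up to
isomorphism, precisely the following:
\begin{enumerate}
\item[(a)] $\PSL(2,q)$, for odd prime powers $q\ge5$ such that $(q-1)/2$ and
$(q+1)/2$ are admissible;
\item[(b)] $\PSL(2,q)$, for $q=2^d\ge4$ such that $q-1$ and $q+1$ are
admissible;
\item[(c)] $\Sz(q)$, for $q=2^{2e+1}$ with $e\ge1$ such that $q-1$,
$q+\sqrt{2q}+1$ and $q-\sqrt{2q}+1$ are admissible;
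\item[(d)] $\PSL(3,4)$.
\end{enumerate}
\end{theorem}

The statement in \cite{CMM} has $e\ge2$ in (c). This is a misprint: $\Sz(8)$ is
a power-cograph group, and $e=1$ appears among the examples given there.

In place of CFSG we use the odd order theorem \cite{FT}, by which a non-abelian
simple group has even order, and the next two results.

\begin{theorem}[Brauer, Suzuki and Wall \cite{BSW}]\label{t:bsw}
Let $G$ be a perfect group of even order. Suppose that any two cyclic subgroups
of even order with non-trivial intersection lie in a common cyclic subgroup.
Then $G\cong\PSL(2,q)$ for some prime power $q\ge4$.
\end{theorem}

\begin{theorem}[Suzuki \cite{Suzuki1,Suzuki2}]\label{t:suzuki}
Let $G$ be a non-abelian simple group of even order in which the centraliser of
every involution is a $2$-group. Then $G$ is isomorphic to $\PSL(2,q)$ for some
prime power $q\ge4$, to $\Sz(2^{2e+1})$ for some $e\ge1$, or to $\PSL(3,4)$.
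\end{theorem}

Two remarks about these inputs are in order. First, they are substantial
theorems, but all three date from 1958--1963 and belong to the early stages of
the proof of CFSG. So the earlier proofs already depend on them, along with the
rest of the Classification. Some input of this kind is needed in any proof: a
group whose elements all have prime power order is a power-cograph group, so
Theorem~\ref{t:main} contains Suzuki's determination of the simple groups with
that property.

Secondly, a power-cograph group need not satisfy the hypothesis of either
theorem; in particular it may fail both the condition on cyclic subgroups and
the condition on centralisers (Example~\ref{e:forty}). What we have to prove is
that a \emph{perfect} power-cograph group satisfies at least one of these two
conditions. This is done by one transfer calculation in
Section~\ref{s:involutions}, which replaces the whole case analysis of
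\cite{CMM}. Section~\ref{s:cyclic} gives the criterion on which it is based, and
Section~\ref{s:simple} completes the proof.

\section{Cyclic subgroups}\label{s:cyclic}

We say that a subgroup $A$ of $G$ is \emph{isolated} if it contains every cyclic
subgroup $B$ of $G$ with $A\cap B\ne1$. The following criterion is a convenient
form of those in \cite[Theorem 3.1]{CMM} and \cite[Section 4]{BK}. We prove it
from the definitions.

\begin{theorem}\label{t:criterion}
A group $G$ is a power-cograph group if and only if every cyclic subgroup whose
order is not a prime power is isolated and has admissible order.
\end{theorem}

\begin{proof}
Let $P(G)$ be a cograph, and let $A=\langle u\rangle\times\langle v\rangle$,
where $u$ and $v$ have distinct prime orders $r$ and $s$. Suppose that some
cyclic subgroup $B\not\le A$ meets $A$ non-trivially. We may assume that
$A\not\le B$. For if $A<B$, take a prime $\ell$ dividing $|B:A|$, choose the
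notation so that $\ell\ne s$, and replace $B$ by its subgroup of order $r\ell$.

So, without loss of generality, $A\cap B=\langle u\rangle$. If $b$ generates
$B$, then $b\notin A$, while $uv,v\notin B$. Hence $(b,u,uv,v)$ is an induced
path, a contradiction. Thus $A$ is isolated. Every cyclic subgroup whose order
is not a prime power contains such a subgroup $A$, and is therefore equal to it.

\medskip

Conversely, assume the condition, and suppose that $(a,b,c,d)$ is an induced
path. Reversing it if necessary, we have $b\in\langle c\rangle$. Then
$d\in\langle c\rangle$ too, since otherwise
$b\in\langle c\rangle\le\langle d\rangle$. As $b$ and $d$ are not joined, we have
$b\ne1$, and the subgroups of $\langle c\rangle$ do not form a chain. So the
order of $c$ is not a prime power, and $\langle c\rangle$ is isolated. Now either
$a\in\langle b\rangle$ or $1\ne b\in\langle a\rangle\cap\langle c\rangle$. In both
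cases $a\in\langle c\rangle$, so $a$ is joined to $c$, a contradiction.
\end{proof}

A \emph{partition} of $G$ is a set of subgroups, its \emph{components}, such
that each non-identity element lies in exactly one of them. The next result is a
variant of \cite[Theorem 4.1]{CMM}.

\begin{corollary}\label{c:partition}
Suppose that $G$ has a partition in which each component is cyclic or of prime
power order. Then $G$ is a power-cograph group if and only if all the components
have admissible order.
\end{corollary}

\begin{proof}
Necessity is immediate from Theorem~\ref{t:criterion}. For sufficiency, note
that every cyclic subgroup lies in a component, so the components are isolated.
If their orders are admissible, then a cyclic subgroup whose order is not a
prime power must be a whole component, and Theorem~\ref{t:criterion} applies.
\end{proof}

\section{Involutions}\label{s:involutions}

We begin with a calculation of a standard kind, in the spirit of Thompson's
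transfer lemma \cite[Lemma 5.38]{Thompson}. The point is to transfer into a
Sylow subgroup of the centraliser of an involution, so that nothing need be
known about the Sylow subgroups of $G$.

\begin{lemma}\label{l:transfer}
Let $t$ be an involution in a perfect group $G$, and suppose that a Sylow
$2$-subgroup $T$ of $C_G(t)$ is abelian. Then the product of the conjugates of
$t$ which lie in $T$ is the identity.
\end{lemma}

\begin{proof}
Recall the definition of the transfer homomorphism $V\colon G\to T$
\cite[Chapter 5]{Isaacs}. Fix a set $R$ of representatives for the right cosets
of $T$. Given $g\in G$ and $x\in R$, write $xg=\tau_x x'$ with $\tau_x\in T$ and
$x'\in R$. Then $V(g)=\prod_{x\in R}\tau_x$.

Take $g=t$. If $x'\ne x$, then $x't=\tau_x^{-1}x$, so the factors $\tau_x$ and
$\tau_{x'}$ cancel. We have $x'=x$ exactly when $xtx^{-1}\in T$, and then
$\tau_x=xtx^{-1}$.

Let $y\in T$ be conjugate to $t$. The elements $x\in G$ with $xtx^{-1}=y$ form a
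right coset of $C_G(y)$. Since $T$ is abelian, $T\le C_G(y)$, and so this coset
contains exactly $|C_G(y):T|=|C_G(t):T|$ elements of $R$. This number is odd,
and $y^2=1$. Hence
\[V(t)=\prod_{y\in t^G\cap T}y.\]
But $G$ is perfect and $T$ is abelian, so $V(t)=1$.
\end{proof}

The next theorem is the main step. The structure of $T$, obtained in the first
paragraph of the proof, was also found in \cite[Section 4]{BK}.

\begin{theorem}\label{t:key}
Let $G$ be a perfect power-cograph group with a cyclic subgroup $A$ of order
$2p$, where $p$ is an odd prime. Then all involutions of $G$ are conjugate, and
any two cyclic subgroups of even order with non-trivial intersection lie in a
common conjugate of $A$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:criterion}, $A$ is isolated. Write
$A=\langle t\rangle\times\langle w\rangle$, with $t$ of order $2$ and $w$ of
order $p$, and let $T$ be a Sylow $2$-subgroup of $C_G(t)$. For $g\in T$, the
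cyclic group $A^g$ contains $t$, so $A^g=A$. Thus $T$ normalises
$\langle w\rangle$. If $g\in T$ centralises $w$, then
$\langle g\rangle\times\langle w\rangle$ is cyclic and contains $w$, so
$g\in A\cap T=\langle t\rangle$. Hence $T/\langle t\rangle$ embeds in the cyclic
group $\Aut(C_p)$. As $t$ is central in $T$, it follows that $T$ is abelian and
generated by two elements. In particular, $T$ has at most three involutions.

By Lemma~\ref{l:transfer}, the conjugates of $t$ in $T$ have product $1$. They
include $t$, and neither a single involution nor a product of two distinct
involutions is $1$. So there are three of them, and every involution of $T$ is
conjugate to $t$.

Let $S$ be a Sylow $2$-subgroup of $G$ containing $T$, and let $z$ be an
involution in the centre of $S$. Then $z\in C_S(t)=T$, so $z$ is conjugate to
$t$. Therefore $|S|$ divides $|C_G(t)|$, and $T=S$. By Sylow's theorem, every
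involution of $G$ is conjugate to $t$.

Finally, let $B_1$ and $B_2$ be cyclic subgroups of even order with
$B_1\cap B_2\ne1$. The involution of $B_1$ lies in some conjugate $A^g$. Since
$A^g$ is isolated, it contains $B_1$. So it meets $B_2$ non-trivially, and
contains $B_2$ as well.
\end{proof}

\begin{example}\label{e:forty}
We cannot omit the assumption that $G$ is perfect. Let
$G=\langle t\rangle\times F$, where $t$ is an involution and $F$ is the Frobenius
group of order $20$. The only cyclic subgroup whose order is not a prime power
is $\langle t\rangle\times C_5$, and it is isolated, so $P(G)$ is a cograph.
However, $C_G(t)$ is not a $2$-group; and if $b\in F$ has order $4$, then
$\langle b\rangle$ and $\langle tb\rangle$ share an involution but lie in no
common cyclic subgroup.
\end{example}

\section{Finite simple groups}\label{s:simple}

We now prove Theorem~\ref{t:main}.

\subsection{Reduction to $\PSL(2,q)$, $\Sz(q)$ and $\PSL(3,4)$}

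Let $G$ be a non-abelian simple power-cograph group. Its order is even
\cite{FT}. If the centraliser of some involution is not a $2$-group, then $G$
has a cyclic subgroup of order $2p$ for an odd prime $p$, and
Theorems~\ref{t:key} and~\ref{t:bsw} give $G\cong\PSL(2,q)$ with $q\ge4$.
Otherwise Theorem~\ref{t:suzuki} applies. In either case $G$ is $\PSL(2,q)$,
$\Sz(q)$ or $\PSL(3,4)$. It remains to decide which of these simple groups are
power-cograph groups.

\subsection{The groups $\PSL(2,q)$ and $\Sz(q)$}

Here the argument is essentially that of \cite{Cameron,CMM}. We use two
well-known partitions.
\begin{itemize}
\item Let $q\ge4$ be a power of a prime $p$, and put $k=\gcd(2,q-1)$. Then
$\PSL(2,q)$ is partitioned by the conjugates of a Sylow $p$-subgroup and of two
cyclic subgroups of orders $(q-1)/k$ and $(q+1)/k$ \cite[II.8.5]{Huppert}.
\item Let $q=2^{2e+1}$ with $e\ge1$. Then $\Sz(q)$ is partitioned by the
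conjugates of a Sylow $2$-subgroup and of three cyclic subgroups of orders
$q-1$, $q+\sqrt{2q}+1$ and $q-\sqrt{2q}+1$ \cite[XI.3.10]{HB}.
\end{itemize}
By Corollary~\ref{c:partition}, these groups are power-cograph groups exactly
under the conditions in (a), (b) and (c).

\subsection{The group $\PSL(3,4)$}

By Theorem~\ref{t:criterion}, it is enough to recall why every element of
$\PSL(3,4)$ has prime power order. Let $g\in\SL(3,4)$.
\begin{itemize}
\item If $g$ has a repeated eigenvalue $\lambda$, then $\lambda\in\GF(4)$, and
the third eigenvalue is $\lambda^{-2}=\lambda$. So $g$ is a scalar multiple of a
unipotent matrix, and $g^4$ is scalar.
\item Otherwise $g$ is diagonalisable over its splitting field, which is
$\GF(4)$, $\GF(16)$ or $\GF(64)$. In the first case $g^3=1$. In the second, the
eigenvalues are $\lambda,\lambda^4,\lambda^{-5}$ with $\lambda^{15}=1$, and $g^5$
is scalar. In the third, they are $\lambda,\lambda^4,\lambda^{16}$ with
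$\lambda^{21}=1$, and $g^7$ is scalar.
\end{itemize}
So $\PSL(3,4)$ is a power-cograph group, and the proof of Theorem~\ref{t:main}
is complete.\qed

\begin{remark}
Theorems~\ref{t:key} and~\ref{t:bsw} do not assume simplicity. Together they
show that any perfect power-cograph group containing an element of order twice
an odd prime is isomorphic to some $\PSL(2,q)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BK} J.~Brachter and E.~Kaja, Classification of non-solvable groups
whose power graph is a cograph, arXiv:2203.02362.

\bibitem{BSW} R.~Brauer, M.~Suzuki and G.~E.~Wall, A characterization of the
one-dimensional unimodular projective groups over finite fields,
\emph{Illinois J. Math.} \textbf{2} (1958), 718--745.

\bibitem{BFP} D.~Bubboloni, F.~Fumagalli and C.~E.~Praeger, Enhanced power
graphs of finite groups with cograph structure, arXiv:2510.18073.

\bibitem{Cameron} P.~J.~Cameron, Graphs defined on groups, arXiv:2102.11177.

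\bibitem{CMM} P.~J.~Cameron, P.~Manna and R.~Mehatari, On finite groups whose
power graph is a cograph, \emph{J. Algebra} \textbf{591} (2022), 59--74;
arXiv:2106.14217.

\bibitem{CGS} I.~Chakrabarty, S.~Ghosh and M.~K.~Sen, Undirected power graphs of
semigroups, \emph{Semigroup Forum} \textbf{78} (2009), 410--426.

\bibitem{FT} W.~Feit and J.~G.~Thompson, Solvability of groups of odd order,
\emph{Pacific J. Math.} \textbf{13} (1963), 775--1029.

\bibitem{Huppert} B.~Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{HB} B.~Huppert and N.~Blackburn, \emph{Finite Groups III}, Springer,
Berlin, 1982.

\bibitem{Isaacs} I.~M.~Isaacs, \emph{Finite Group Theory}, American Mathematical
Society, Providence, RI, 2008.

\bibitem{KQ} A.~V.~Kelarev and S.~J.~Quinn, Directed graphs and combinatorial
properties of semigroups, \emph{J. Algebra} \textbf{251} (2002), 16--26.

\bibitem{Manna} P.~Manna, Cograph and chordality structure of difference graph
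of finite groups, arXiv:2612.08994.

\bibitem{MCM} P.~Manna, P.~J.~Cameron and R.~Mehatari, Forbidden subgraphs of
power graphs, arXiv:2010.05198.

\bibitem{Suzuki1} M.~Suzuki, Finite groups with nilpotent centralizers,
\emph{Trans. Amer. Math. Soc.} \textbf{99} (1961), 425--470.

\bibitem{Suzuki2} M.~Suzuki, On a class of doubly transitive groups,
\emph{Ann. of Math.} (2) \textbf{75} (1962), 105--145.

\bibitem{Thompson} J.~G.~Thompson, Nonsolvable finite groups all of whose local
subgroups are solvable, \emph{Bull. Amer. Math. Soc.} \textbf{74} (1968),
383--437.

\end{thebibliography}

\end{document}
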